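\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\cut}{\mathsf{c}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title[Additive noise from a small obstacle]{Additive noise from a small obstacle in two-dimensional viscous flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider incompressible viscous flow on the two-dimensional torus around a disk of radius $\e$ which performs a rapid random walk. No body force is applied, and the fluid feels the disk only through the no-slip condition. We prove that, if the walk has diffusivity proportional to $|\log\e|^2$, the flow converges in law as $\e\to0$ to the solution of the stochastic Navier-Stokes equations with an explicit additive Gaussian noise. If the step length also tends to zero, slowly enough, the noise is space-time white and the limit solves the singular equation of Da Prato and Debussche. The proof combines a corrected logarithmic drag law, an $L^4$ bound for the wake of the disk, martingale estimates and an energy estimate for the nonlinear remainder.
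\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article shows how a random force in the Navier-Stokes equations can be produced by the no-slip condition on one very small obstacle. A disk of radius $\e$ moves through an unforced fluid of unit viscosity on the torus. It takes steps of length $\delta$ in independent, uniformly distributed directions, one step every $2\delta^2/(\sigma|\log\e|)^2$ units of time. We will prove that, as $\e\to0$, the velocity converges in law to the solution of
\begin{equation}\label{sns}
du+\big(\PP\dv(u\otimes u)-\Delta u\big)\,dt=\sigma\,Q_\delta^{1/2}\,dW .
\end{equation}
Here $\PP$ is the Leray projector, $W$ is a cylindrical Wiener process, and $Q_\delta$ is the Fourier multiplier with symbol $q(\delta|k|)$, where
\begin{equation}\label{q}
q(s)=\frac1\pi\int_0^{2\pi}\sin^2\theta\,\sinc^2\Big(\frac{s\cos\theta}{2}\Big)\,d\theta,\qquad \sinc x=\frac{\sin x}{x}.
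\end{equation}
Note that $Q_0$ is the identity. If $\delta$ tends to zero slowly with $\e$, we obtain \eqref{sns} with space-time white noise. The precise statements are Theorems \ref{main} and \ref{white}.

Equations of the form \eqref{sns} have been studied since the work of Bensoussan and Temam \cite{BT}, and their noise is often said to represent small obstacles or irregularities left out of the model. Flandoli and Luongo \cite{FL} develop this interpretation. They insert into the equation, at random times, the vortices that such obstacles are observed to create, and they recover a Brownian force by rescaling the resulting jump process. The insertion is a phenomenological hypothesis. The problem of obtaining the noise from the boundary condition itself has, as far as we know, remained open. We solve it for an obstacle in prescribed random motion. We make no claim about obstacles at rest, for which the randomness would have to come from an instability of the flow.

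The result contrasts with the known small obstacle limits. Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL} showed that a fixed shrinking obstacle, with small circulation, affects only the initial data of the limit flow. Freely moving small bodies are also negligible under the hypotheses of \cite{LT,HI,BN}, where the energy is bounded uniformly in the size of the body. A critical number of fixed obstacles produces a deterministic friction \cite{Al}. In our problem a single obstacle survives in the limit equation. Its speed is of order $|\log\e|^2$, and there is no uniform energy inequality.

The mechanism combines two classical facts. A small disk with velocity $h'$ exerts on the fluid a force close to $4\pi h'/|\log\e|$, see \cite{Lamb}. The line integrals of divergence-free fields along a Brownian path have Gaussian fluctuations which are white, see \cite{Ochi}. These facts alone do not prove the result. The drag is of size $|\log\e|$, so its first correction is not small, and the wake of the disk does not become small in $L^4$, the norm which controls the nonlinearity. We build the correction into the linear flow, and use the isotropy of the walk to see that the corrected force is still a martingale difference. We then show that the wake is bounded in $L^4$ and small in $L^2$.

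Two techniques come from \cite{ILL}: the splitting of the velocity into a Stokes flow and a finite energy remainder, and the truncation of stream functions normalized to vanish at the obstacle. Logarithmic truncations which move with the body were used in \cite{HI}.

Section 2 collects facts on the Stokes semigroup and on the limit equations, and Section 3 formulates the problem. We construct correctors in Section 4 and study one step of the walk in Section 5. Sections 6 and 7 contain the estimates and the limit theorem for the linear flow. The nonlinear remainder is treated in Section 8, the main results are proved in Section 9, and Section 10 discusses their scope.

Our notation is as follows. We set $\T^2=\R^2/2\pi\mathbb Z^2$, $x^\perp=(-x_2,x_1)$ and $L=|\log\e|$. The $L^p(\T^2)$ norm is $\|\cdot\|_p$, the $L^2$ inner product is $(\cdot,\cdot)$, and $(a\otimes b,\nabla\varphi)=\int a_ib_j\partial_j\varphi_i$. The space $H$ consists of the divergence-free fields in $L^2(\T^2)$, constants included, and $V=H\cap H^1$. We write $\mathcal C^s=B^s_{\infty,\infty}$. We fix $T>0$ and $\sigma>0$, abbreviate $L^p(0,T;L^p(\T^2))$ to $L^p_{t,x}$, and put
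\[\X=L^2(0,T;H)\cap C([0,T];H^{-2}).\]
Constants never depend on $\e$, which is always small, or on the directions of the walk. They are uniform for $\delta$ in compact subsets of $(0,1]$.

\section{The Stokes semigroup and the limit equations}

Let $K$ and $\widetilde K$ be the kernels of $e^{t\Delta}\PP$ on $\R^2$ and on $\T^2$.

\begin{lemma}\label{kernel}
We have $|\nabla^jK(t,x)|\le C_j(t+|x|^2)^{-1-j/2}$. Moreover $\widetilde K-K$ is bounded on $(0,T+1]\times[-5,5]^2$.
\end{lemma}

\begin{proof}
Each kernel equals $\Gamma(t)I+\int_t^\infty\nabla^2\Gamma(s)\,ds$, where $\Gamma$ is the corresponding heat kernel. The first bound follows by integration. The difference of the two heat kernels is bounded, with its second derivatives, on $(0,T+1]\times[-5,5]^2$. For $s\geq T+1$, both Hessians are integrable in $s$ uniformly in $x$.
\end{proof}

It follows from \eqref{q} that
\begin{equation}\label{qb}
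0<q(s)\le 1,\qquad 1-q(s)\le Cs^2,\qquad q(s)\le C/s .
\end{equation}
Let $W$ be a cylindrical Wiener process on $H$. For $0\le\delta\le1$ set
\[\bar y_\delta(t)=\sigma\int_0^te^{(t-s)\Delta}Q_\delta^{1/2}\,dW(s).\]
If $\delta>0$, then $\E|\bar y_\delta(t,x)|^2\le C\sum_k q(\delta|k|)(1+|k|^2)^{-1}<\infty$. Being Gaussian, $\bar y_\delta$ belongs to $L^4_{t,x}$ almost surely. We use the following standard result, see \cite{Fl,FL}.

\begin{theorem}\label{wp}
Let $\uin\in H$ and let $y\in L^4_{t,x}$ be divergence-free. There is exactly one weak solution $v\in L^\infty(0,T;H)\cap L^2(0,T;V)$ of
\begin{equation}\label{veq}
\partial_tv-\Delta v+\PP\dv\big((v+y)\otimes(v+y)\big)=0,\qquad v(0)=\uin .
\end{equation}
\end{theorem}

We write $\mathcal S(y)=y+v$. For $\delta>0$, the solution of \eqref{sns} is $\bar u_\delta=\mathcal S(\bar y_\delta)$.

For $\delta=0$ the field $\bar y_0$ is only a distribution. Following Da Prato and Debussche \cite{DPD}, one takes $\uin\in H\cap C^1$ and considers
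\begin{equation}\label{dpd}
\partial_tv-\Delta v+\PP\dv\big(v\otimes v+v\otimes y+y\otimes v+\mathcal Y\big)=0,\qquad v(0)=\uin,
\end{equation}
with data $y,\mathcal Y\in L^8(0,T;\mathcal C^{-1/8})$. Multiplication is continuous from $\mathcal C^{1/2}\times\mathcal C^{-1/8}$ to $\mathcal C^{-1/8}$, and
\[\|e^{t\Delta}\PP\dv a\|_{\mathcal C^{1/2}}\le Ct^{-13/16}\|a\|_{\mathcal C^{-1/8}} .\]
Since $t^{-13/16}\in L^{8/7}(0,T)$, the contraction principle gives a unique maximal solution of \eqref{dpd}, continuous with values in $\mathcal C^{1/2}$. It also shows that the data whose solution exists on $[0,T]$ form an open set, on which $v$ depends continuously on the data.

Let $\bar{\mathcal Y}_\delta$ be the Wick square of $\bar y_\delta$. For $\delta>0$ this is $\bar y_\delta\otimes\bar y_\delta-\E[\bar y_\delta\otimes\bar y_\delta]$.

\begin{theorem}[\cite{DPD,ZZ,HR}]\label{glob}
Almost surely, the solution $v$ of \eqref{dpd} with data $(\bar y_0,\bar{\mathcal Y}_0)$ exists on $[0,T]$.
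\end{theorem}

The solution of \eqref{sns} with space-time white noise is $\bar u_0=\bar y_0+v$. The references normalize the noise intensity, which plays no role in the result, and they work with fields of mean zero. In our setting the spatial mean is a Brownian motion independent of the other modes of the noise, and a Galilean change of frame removes it.

\section{The wandering obstacle}

Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/4,\infty)$. Let $e_0,e_1,\dots$ be independent and uniformly distributed on the unit circle. Given $x_0\in\T^2$ and $0<\delta\le1$, set
\[\tau=\frac{2\delta^2}{\sigma^2L^2},\qquad t_j=j\tau,\qquad X(t)=\delta\,\vartheta(t/\tau),\qquad h(t)=x_0+\sum_{j\ge0}X(t-t_j)\,e_j .\]
We write $x_j=h(t_j)$. The walk has diffusivity $\delta^2/4\tau=\sigma^2L^2/8$, and its derivatives satisfy $|h'|\le CL^2$ and $|h''|\le CL^4$.

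The obstacle is the closed disk $D(t)$ with center $h(t)$ and radius $\e$. We consider the problem
\begin{equation}\label{ns}
\left\{\begin{array}{ll}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\quad \dv u=0&\text{in }\T^2\setminus D(t),\\
u=h'(t)&\text{on }\partial D(t),\\
u=\uin^\e&\text{at }t=0,
\end{array}\right.
\end{equation}
with periodic pressure. The initial velocity $\uin^\e\in V$ is deterministic, vanishes on $D(0)$ and converges to some $\uin$ in $H$.

The field $u(t,x+h(t))-h'(t)$ solves the Navier-Stokes equations in a fixed smooth domain, with zero boundary values and force $-h''$. The classical two-dimensional theory \cite{Te} therefore gives a unique strong solution of \eqref{ns}, which depends continuously on the directions $e_j$. We extend it by $h'(t)$ inside $D(t)$ and denote it by $u^{\e,\delta}$, or simply by $u^\e$. It belongs to $H^1(0,T;H)\cap C([0,T];V)$. For almost every $t$,
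\begin{equation}\label{weak}
(\partial_tu^\e,\varphi)+(\nabla u^\e,\nabla\varphi)=(u^\e\otimes u^\e,\nabla\varphi)
\end{equation}
for all $\varphi\in V$ which vanish on $D(t)$.

\section{Correctors near the obstacle}

We need two correctors. The first replaces the disk by a smooth force, and the second removes a velocity of moderate size from the disk.

Fix a smooth function $\chi$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. Let $\rho=L^{-4}$ and $r=|x|$, and define
\[\phi(r)=\frac1{4\pi}\Big(\log\frac\rho r-\frac{\e^2}{2r^2}\Big)\quad(r\ge\e),\qquad \phi(r)=\mu:=\phi(\e)\quad(r\le\e).\]
Then $\phi'(\e)=0$ and $4\pi\mu/L\to1$. For $F\in\R^2$ set
\[\zeta_F(x)=-\chi(r/\rho)\,\phi(r)\,F^\perp\cdot x,\qquad Z_F=\nabla^\perp\zeta_F .\]

\begin{lemma}\label{stokeslet}
The field $Z_F$ is Lipschitz, divergence-free, supported in $B_\rho$ and equal to $\mu F$ on $B_\e$. It satisfies
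\[\|\zeta_F\|_2\le C|F|\rho^2,\qquad\|Z_F\|_2\le C|F|\rho,\qquad\|Z_F\|_4\le C|F|\rho^{1/2}.\]
There is a smooth field $G_F$, linear in $F$ and supported in $B_\rho$, such that
\[\int G_F=F,\qquad|\nabla^jG_F|\le C_j|F|\rho^{-2-j},\qquad G_{RF}(Rx)=R\,G_F(x)\quad(R\in O(2)),\]
and $(\nabla Z_F,\nabla\varphi)=-(G_F,\varphi)$ for every $\varphi\in V$ vanishing on $B_\e$.
\end{lemma}

\begin{proof}
Let $\hat x=x/r$ and $\phi_1=\chi(r/\rho)\phi$. Then
\[Z_F=\phi_1F+r\phi_1'\big(F-(F\cdot\hat x)\hat x\big).\]
Hence $Z_F$ is $O(2)$-equivariant and $|Z_F|\le C|F|(1+\log(\rho/r))$ in $B_\rho$. The first assertions follow.

For $\e<r<\rho/2$, the field $Z_F$ is the sum of three terms: a constant, a harmonic field with zero mean on circles, and the Stokeslet $\frac1{4\pi}(-F\log r+(F\cdot\hat x)\hat x)$. The pressure of the Stokeslet is $F\cdot\hat x/2\pi r$. Let $\pi_F$ be this pressure multiplied by $\chi(r/\rho)$. Set $G_F=\Delta Z_F-\nabla\pi_F$ for $r>\e$, and $G_F=0$ for $r\le\e$. This field vanishes for $r<\rho/2$, and it has the stated bounds and symmetry. The divergence theorem gives
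\[\int G_F=-\oint_{r=\rho/2}(\partial_rZ_F-\pi_F\hat x)\,ds=\frac F2+\frac F2 .\]
The last identity in the lemma follows by integration by parts in $\{r>\e\}$.
\end{proof}

Next let $a(t,x)$ be smooth and divergence-free. Near $h(t)$ we have $a=\nabla^\perp\psi$, where we choose $\psi(t,h(t))=0$. Define
\[\cut[a]=\nabla^\perp\big(\eta(|x-h(t)|)\,\psi\big),\qquad\eta(r)=\chi\Big(\frac{\log(r/\e)}{L}\Big).\]

\begin{lemma}\label{cutoff}
Let $N=\sup_{t\le T}(\|a\|_{C^2}+\|\partial_ta\|_\infty)$. The field $\cut[a]$ is divergence-free and equal to $a$ on $D(t)$. For all $\varphi\in V$,
\begin{gather*}
\|\cut[a]\|_4\le C\e^{1/8}N,\qquad \|\nabla\cut[a]\|_2\le CL^{-1/2}|a(t,h(t))|+C\e^{1/4}N,\\
|(\partial_t\cut[a],\varphi)|\le CL^2\e^{1/4}N\|\nabla\varphi\|_2 .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\eta=1$ for $r\le\e^{1/2}$, $\eta=0$ for $r\geq\e^{1/4}$, and $|\eta^{(j)}|\le C/(Lr^j)$ for $j=1,2$. Put $r=|x-h|$ and $a_0=|a(t,h)|$. Then $|\psi|/r+|\nabla\psi|\le C(a_0+rN)$. Consequently $|\cut[a]|\le CN$ and
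\[|\nabla\cut[a]|\le \frac{Ca_0}{Lr}\,\mathbf 1_{\{\e^{1/2}<r<\e^{1/4}\}}+CN\,\mathbf 1_{\{r<\e^{1/4}\}} ,\]
which gives the first two estimates. Since $|h'|\le CL^2$, we also have $|\partial_t(\eta\psi)|\le CL^2N$. The third estimate follows by moving $\nabla^\perp$ onto $\varphi$.
\end{proof}

\section{A single step}

In this section the disk moves once, along the path $X(t)e$, where $|e|=1$. We determine the force it exerts, taking into account the velocity which that force induces at the position of the disk.

Define matrices $K_\rho$ and $\widetilde K_\rho$ by $K_\rho(t,\cdot)F=K(t)*G_F$ and $\widetilde K_\rho(t,\cdot)F=\widetilde K(t)*G_F$. We have
\begin{equation}\label{Krho}
|\nabla^jK_\rho(t,x)|\le C_j(\rho^2+t+|x|^2)^{-1-j/2}.
\end{equation}
For $t+|x|^2\ge16\rho^2$ this follows from Lemma \ref{kernel}. Otherwise it follows from $\int|\xi|^j|\widehat{G_F}|\,d\xi\le C_j|F|\rho^{-2-j}$. By Lemma \ref{kernel} again, $\widetilde K_\rho-K_\rho$ is bounded on $(0,T+1]\times[-9/2,9/2]^2$. On that set $\widetilde K_\rho$ therefore satisfies \eqref{Krho} with $j=0$. In particular,
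\begin{equation}\label{Kp}
\|\widetilde K_\rho(t)\|_p\le C_p\,t^{-1+1/p},\qquad 1<p<\infty .
\end{equation}

The leading order force is $f_0e$, where $f_0=X'/\mu$. Note that $0\le f_0\le CL$ and $|f_0'|\le CL^3$. In the plane, this force induces at the disk the velocity
\[b(t)\,e=\int_0^\infty K_\rho\big(s,(X(t)-X(t-s))e\big)\,e\,f_0(t-s)\,ds .\]
By $O(2)$-equivariance, the integral is indeed parallel to $e$, and the scalar $b$ does not depend on $e$. We define the corrected force $fe$ by
\[\beta(t)=\chi(t/\tau)\,b(t),\qquad f_1=-\beta/\mu,\qquad f=f_0+f_1 .\]
The functions $\beta$ and $f$ are smooth and supported in $[0,3\tau/4]$, and
\begin{equation}\label{balance}
\mu f+\beta=X' .
\end{equation}

For $t\le\tau$, \eqref{Krho} gives $|b|\le CL\int_0^\tau(\rho^2+s)^{-1}ds\le CL\log L$. Using also $|X'(t)-X'(t-s)|\le CL^4s$, we find
\[|b'|\le CL^3\log L+CL^5\int_0^\tau s^{-1/2}\,ds\le CL^4 .\]
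Therefore
\begin{equation}\label{fb}
|f_1|\le C\log L,\qquad|f|\le CL,\qquad|f'|\le CL^3,\qquad\int|f|\,dt\le C/L .
\end{equation}

The Stokes flow on the torus generated by this step is
\[Y_e(t,x)=\int_0^t\widetilde K_\rho(t-s,x-X(s)e)\,e\,f(s)\,ds .\]

\begin{proposition}\label{step}
Let $0\le t\le T+1$.
\begin{enumerate}
\item[(i)] If $t\geq7\tau/8$ and $2\le p<\infty$, then $\|Y_e(t)\|_p\le C_pL^{-1}t^{-\frac12+\frac1{2p}}$.
\item[(ii)] If $t\le\tau$, then $\|Y_e(t)\|_4\le C$ and $\|Y_e(t)\|_2\le CL^{-1/5}$.
\item[(iii)] If $t\le\tau$, then $|Y_e(t,X(t)e)-\beta(t)e|\le C(\log L)^2$.
\item[(iv)] The average of $\PP[G_e(\cdot-X(t)e)]$ over the directions $e$ is zero. Hence so is the average of $Y_e(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y_e=Y^0+Y^1$ according to $f=f_0+f_1$. We evaluate these fields at points of $[-\pi,\pi]^2$, so that the bounds above for $\widetilde K_\rho$ apply. In the majorants below we use coordinates in which $e=(1,0)$.

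(i) On the support of $f$ we have $t-s\geq t/7$. Since $f_0\,ds=dX/\mu$,
\[|Y^0(t,x)|\le\frac CL\int_0^\delta\frac{dr}{t+|x-re|^2}.\]
By Young's inequality, the $L^p$ norm of this integral in $x_1$ is at most $\pi(t+x_2^2)^{-1/2}$. Taking the $L^p$ norm in $x_2$ gives the bound for $Y^0$. By \eqref{Kp} and \eqref{fb}, $\|Y^1(t)\|_p\le C\tau(\log L)\,t^{-1+1/p}$. The ratio of this to the claimed bound is at most $CL^{-1/p}\log L$, which is bounded.

(ii) From \eqref{Kp} and \eqref{fb} we get $\|Y^1(t)\|_4\le C\tau^{1/4}\log L\le C$. For $Y^0$, let $\lambda=\max X'\le CL^2$ and use $r=X(t)-X(s)$ as the variable of integration. Since $t-s\geq r/\lambda$,
\[|Y^0(t,X(t)e+x)|\le\frac CL\int_0^\infty\frac{dr}{r/\lambda+|x+re|^2}=\frac{C\lambda}{L}\,\Psi(\lambda x),\]
where $\Psi(x)=\int_0^\infty(r+|x+re|^2)^{-1}dr$.

We claim that $\Psi\in L^4(\R^2)$. Suppose first that $|x|\le1$. For $r\le1$ the denominator is at least $c(r+|x|^2)$, and the range $r\geq1$ contributes at most $\pi$. Thus $\Psi(x)\le C\log(2/|x|)$. Suppose now that $|x|\geq1$. Then $r+|x+re|^2\geq|x|/4$, as one sees by separating the cases $r\geq|x|/2$ and $r<|x|/2$. The denominator is therefore at least $c(|x|+x_2^2+(x_1+r)^2)$, and $\Psi(x)\le C(|x|+x_2^2)^{-1/2}$. These two bounds prove the claim.

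It follows that $\|Y^0(t)\|_4\le C\lambda^{1/2}/L\le C$. On the other hand, \eqref{Kp} gives $\|Y_e(t)\|_{3/2}\le CL\tau^{2/3}\le CL^{-1/3}$. Interpolation yields the $L^2$ estimate.

(iii) Since $\widetilde K_\rho-K_\rho$ is bounded, $Y^0(t,X(t)e)=b(t)e+O(1/L)$. Moreover
\[|Y^1|\le C\log L\int_0^\tau(\rho^2+s)^{-1}ds\le C(\log L)^2 .\]
Finally, $b-\beta$ vanishes for $t\le\tau/2$. For $t\geq\tau/2$, since $f_0$ is supported in $[0,\tau/4]$,
\[|b(t)|\le\frac CL\int_0^\delta\frac{dr}{\tau+r^2}\le\frac{C}{L\sqrt\tau}\le C .\]

(iv) The average of $G_e(\cdot-X(t)e)$ is a smooth $O(2)$-equivariant field supported in $B_2$. Such a field is radial, and hence it is the gradient of a function supported in $B_2$.
\end{proof}

\section{Estimates for the linear flow}

We now superpose the steps. For $t_j\le t\le t_{j+1}$ let
\[F(t)=f(t-t_j)\,e_j,\qquad B(t)=\beta(t-t_j)\,e_j,\qquad g(t,x)=G_{F(t)}(x-h(t)).\]
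By \eqref{balance}, $\mu F+B=h'$. The Stokes flow driven by $g$ on the whole torus is
\begin{equation}\label{y}
y^\e(t)=\int_0^te^{(t-s)\Delta}\PP g(s)\,ds=\sum_{t_j\le t}Y_{e_j}(t-t_j,\cdot-x_j).
\end{equation}
The point $x_j$ depends only on $e_0,\dots,e_{j-1}$. By Proposition \ref{step}(iv), for each fixed $t$ the terms of this sum are martingale differences.

The Fourier coefficients of $g$ are bounded by $C_nL(1+\rho|k|)^{-n}$ for every $n$. Together with the bounds for $b$ and $b'$, this gives the crude estimate
\begin{equation}\label{crude}
\sup_{t\le T}\big(\|y^\e-B\|_{C^2}+\|\partial_t(y^\e-B)\|_\infty\big)\le L^C .
\end{equation}
The error in the boundary condition will be measured by
\[m^\e(t)=y^\e(t,h(t))-B(t).\]
Let $\Pi_N$ denote the projection onto the Fourier modes $|k|\le N$.

\begin{proposition}\label{linest}
For $0\le t\le T$,
\begin{gather*}
\E\|y^\e(t)\|_4^4\le C,\qquad\E|m^\e(t)|^2\le CL^{1/2},\\
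\E\|(I-\Pi_N)y^\e(t)\|_2^2\le C(N^{-1/2}+L^{-2/5}).
\end{gather*}
\end{proposition}

\begin{proof}
Let $t_n\le t<t_{n+1}$. Write $y^\e(t)=y_{\rm old}+y_{\rm new}$, where $y_{\rm new}$ is the term $j=n$ of \eqref{y}.

If $d_j$ are martingale differences with values in $L^p$, $p\geq2$, and $\|d_j\|_p\le a_j$, then
\[\E\Big\|\sum d_j\Big\|_p^p\le C_p\Big(\sum a_j^2\Big)^{p/2}.\]
This follows from Burkholder's inequality at each point $x$ and Minkowski's inequality. Since $L^{-2}\le C\tau$, Proposition \ref{step}(i) gives
\begin{equation}\label{old}
\big(\E\|y_{\rm old}\|_p^p\big)^{2/p}\le C_p\sum_{1\le i\le T/\tau}\tau\,(i\tau)^{-1+1/p}\le C_p .
\end{equation}
Taking $p=4$ and using Proposition \ref{step}(ii), we obtain the first estimate.

The force of each step vanishes after time $3\tau/4$. Hence $y_{\rm old}=e^{\tau\Delta/8}\tilde y$, where $\tilde y$ is the sum of the same terms evaluated at time $t-\tau/8$. The field $\tilde y$ also satisfies \eqref{old}, so that
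\[\E\|y_{\rm old}\|_\infty^2\le C\tau^{-1/4}\,\E\|\tilde y\|_8^2\le CL^{1/2}.\]
With Proposition \ref{step}(iii), this proves the second estimate.

For $s\geq\tau$ we have $Y_e(s)=e^{s\Delta/8}Y_e(7s/8)$, and so $\|Y_e(s)\|_{H^{1/4}}\le CL^{-1}s^{-3/8}$. By orthogonality of martingale differences,
\[\E\|y_{\rm old}\|_{H^{1/4}}^2\le C\sum_{1\le i\le T/\tau}\tau\,(i\tau)^{-3/4}\le C .\]
Since $\|y_{\rm new}\|_2\le CL^{-1/5}$, the third estimate follows.
\end{proof}

\section{Asymptotics of the linear flow}

In this section and the next, $\e\to0$ along a sequence, and the step lengths $\delta_\e\in(0,1]$ converge to some $\delta>0$.

\begin{proposition}\label{clt}
The fields $y^\e$ converge in law in $\X$ to $\bar y_\delta$.
\end{proposition}

\begin{proof}
Let $M^\e(t)=\int_0^t\PP g\,ds$, and let $\varphi\in V$ be a real trigonometric polynomial. By Proposition \ref{step}(iv), the increments
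\[d_j=(M^\e(t_{j+1})-M^\e(t_j),\varphi)\]
are martingale differences. By \eqref{fb}, the variation of $(M^\e,\varphi)$ during one step is $O(1/L)$. Since $(G_F(\cdot-h),\varphi)=F\cdot\varphi(h)+O(\rho|F|)$, we have
\[d_j=\mu^{-1}J(x_j,e_j)+O(L^{-2}\log L),\qquad J(x,e)=\int_0^{\delta_\e}\varphi(x+re)\cdot e\,dr .\]
The conditional variance of $d_j$ is therefore $\mu^{-2}A(x_j)+O(L^{-3}\log L)$, where $A(x)$ is the average of $J(x,e)^2$ over $e$. The function $A$ is a trigonometric polynomial whose degree and coefficients are bounded independently of $\e$.

For $k\ne0$ and $j\geq i$ we have $\E\,e^{ik\cdot(x_j-x_i)}=\gamma^{j-i}$, where $\gamma=\E\,e^{i\delta_\e k\cdot e_0}$. The modulus of $\gamma$ stays bounded away from $1$ as $\e\to0$, so $\E|\sum_{j<n}e^{ik\cdot x_j}|^2\le C_kn$. Hence the sum of the conditional variances up to time $t$ converges in probability to
\[t\,\lim_{\e\to0}\ \frac1{\tau\mu^2}\cdot\frac1{4\pi^2}\int_{\T^2}A\,dx .\]

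We compute this limit. For $k\neq0$, the coefficient $\hat\varphi(k)$ is a multiple of $k^\perp$. If $\theta$ is the angle between $k$ and $e$, then
\[|\hat J(k,e)|^2=\delta_\e^2\sin^2\theta\,\sinc^2(\delta_\e|k|\cos\theta/2)\,|\hat\varphi(k)|^2 .\]
The average over $e$ is $\frac12\delta_\e^2q(\delta_\e|k|)|\hat\varphi(k)|^2$, and this last formula also holds for $k=0$. By Parseval's identity, $\int A\,dx=\frac12\delta_\e^2(Q_{\delta_\e}\varphi,\varphi)$. Since $1/(\tau\mu^2)\to8\pi^2\sigma^2/\delta^2$, the limit equals $t\sigma^2(Q_\delta\varphi,\varphi)$.

The cross variations are determined by polarization. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} now shows that $\Pi_NM^\e$ converges in law, uniformly in time, to $\sigma\Pi_NQ_\delta^{1/2}W$. We have
\[\Pi_Ny^\e(t)=\Pi_NM^\e(t)+\int_0^t\Delta e^{(t-s)\Delta}\Pi_NM^\e(s)\,ds ,\]
and the right side is a continuous function of the path $\Pi_NM^\e$. Thus $\Pi_Ny^\e\to\Pi_N\bar y_\delta$ in law in $\X$.

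It remains to control the high modes. The same formula, mode by mode, gives $\sup_t|\hat y^\e(t,k)|\le2\sup_t|\hat M^\e(t,k)|$. The variation of $\hat M^\e(\cdot,k)$ during one step is $O(1/L)$, uniformly in $k$. Doob's inequality yields $\E\sup_t|\hat M^\e(t,k)|^2\le C$, and so
\[\E\sup_{t\le T}\|(I-\Pi_N)y^\e\|_{H^{-2}}^2\le CN^{-2}.\]
Together with Proposition \ref{linest}, this shows that
\[\lim_{N\to\infty}\limsup_{\e\to0}\E\|(I-\Pi_N)y^\e\|_\X^2=0 .\]
Likewise $\Pi_N\bar y_\delta\to\bar y_\delta$ in $\X$ in probability. The conclusion follows from \cite[Theorem 3.2]{Bi}.
\end{proof}

\section{Velocity estimates and compactness}

The arguments in this section are deterministic. Set
\[z^\e(t,x)=Z_{F(t)}(x-h(t)),\qquad U^\e=z^\e+y^\e-\cut[y^\e-B].\]

\begin{lemma}\label{approx}
The field $U^\e$ is divergence-free, vanishes at $t=0$ and equals $h'(t)$ on $D(t)$. It satisfies $\|U^\e-y^\e\|_4\le C/L$. For all $\varphi\in V$ vanishing on $D(t)$,
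\[|(\partial_tU^\e,\varphi)+(\nabla U^\e,\nabla\varphi)|\le R^\e(t)\|\nabla\varphi\|_2,\qquad R^\e=C\big(L^{-1}+L^{-1/2}|m^\e|\big).\]
\end{lemma}

\begin{proof}
On the disk, $U^\e=\mu F+B=h'$. At $t=0$, each of $F$, $B$ and $y^\e$ vanishes. The $L^4$ estimate follows from Lemmas \ref{stokeslet} and \ref{cutoff}, together with \eqref{fb} and \eqref{crude}.

By Lemma \ref{stokeslet} and \eqref{y},
\[(\nabla z^\e,\nabla\varphi)=-(g,\varphi),\qquad(\partial_ty^\e,\varphi)+(\nabla y^\e,\nabla\varphi)=(g,\varphi).\]
These contributions cancel. What remains is
\[(\partial_tz^\e,\varphi)-(\partial_t\cut[y^\e-B],\varphi)-(\nabla\cut[y^\e-B],\nabla\varphi).\]
The last two terms are bounded by Lemma \ref{cutoff} and \eqref{crude}. For the first, note that $\partial_tz^\e$ is a translate of $\nabla^\perp(\zeta_{F'}-h'\cdot\nabla\zeta_F)$, and
\[\|\zeta_{F'}-h'\cdot\nabla\zeta_F\|_2\le C(|F'|\rho^2+|h'||F|\rho)\le CL^3\rho=C/L . \qedhere\]
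\end{proof}

\begin{proposition}\label{det}
For each $\e$ in the sequence, fix a realization of the directions. Assume that, for some constant $M$,
\begin{equation}\label{good}
\|y^\e\|_{L^4_{t,x}}\le M,\qquad\int_0^T|m^\e|^2\,dt\le L^{3/4},
\end{equation}
and that $y^\e\to y$ in $\X$. Then $y\in L^4_{t,x}$ and $u^\e\to\mathcal S(y)$ in $\X$.
\end{proposition}

\begin{proof}
The first assertion follows from weak lower semicontinuity of the norm. By \eqref{good}, $R^\e\to0$ in $L^2(0,T)$ and $U^\e$ is bounded in $L^4_{t,x}$.

The remainder $w=u^\e-U^\e$ vanishes on $D(t)$, and $w(0)=\uin^\e$. By \eqref{weak} and Lemma \ref{approx},
\begin{equation}\label{weq}
\big|(\partial_tw,\varphi)+(\nabla w-u^\e\otimes u^\e,\nabla\varphi)\big|\le R^\e\|\nabla\varphi\|_2
\end{equation}
for all $\varphi\in V$ vanishing on $D(t)$.

First take $\varphi=w$. Since $(w\otimes u^\e,\nabla w)=0$,
\[\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le\big(R^\e+\|U^\e\|_4^2+\|U^\e\|_4\|w\|_4\big)\|\nabla w\|_2 .\]
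Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|_2\|w\|_{H^1}$ holds on $\T^2$, with a constant independent of the obstacle. Using it and Young's inequality, we obtain
\[\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le C\big((R^\e)^2+\|U^\e\|_4^4\big)+C\big(1+\|U^\e\|_4^4\big)\|w\|_2^2 .\]
By Gronwall's lemma, $w$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. It follows that $w$ and $u^\e$ are bounded in $L^4_{t,x}$.

Next fix a smooth divergence-free field $\varphi(x)$. We use the test field $\varphi-\cut[\varphi]$ in \eqref{weq} and integrate by parts in time. By Lemma \ref{cutoff} and the bounds just proved, every term containing $\cut[\varphi]$ or $R^\e$ tends to zero. Hence
\begin{equation}\label{lim}
(w(t),\varphi)=(\uin,\varphi)+\int_0^t(u^\e\otimes u^\e-\nabla w,\nabla\varphi)\,ds+o(1),
\end{equation}
uniformly for $t\le T$.

The integrand in \eqref{lim} is bounded in $L^2(0,T)$. By the Arzel\`a-Ascoli theorem, every Fourier coefficient of $w$ converges uniformly along a subsequence. The bounds in $L^\infty(0,T;H)$ and $L^2(0,T;V)$ control the high modes. Along this subsequence, then, $w\to v$ in $\X$, with $v\in L^\infty(0,T;H)\cap L^2(0,T;V)$.

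Consequently $u^\e\to y+v$ in $\X$, and $u^\e\otimes u^\e$ converges in $L^1_{t,x}$. Passing to the limit in \eqref{lim} shows that $v$ solves \eqref{veq}. By the uniqueness in Theorem \ref{wp}, the whole sequence converges.
\end{proof}

\section{Passing to the limit}

We can now state and prove the main results.

\begin{theorem}\label{main}
Let $\uin\in H$. Suppose that $\e_n\to0$ and that $\delta_n\in(0,1]$ converges to $\delta>0$. Then the solutions $u^{\e_n,\delta_n}$ of \eqref{ns} converge in law, in $L^2(0,T;H)\cap C([0,T];H^{-2})$, to the solution $\bar u_\delta$ of the stochastic Navier-Stokes equations \eqref{sns} with initial velocity $\uin$.
\end{theorem}

\begin{proof}
Write $u_n$ and $y_n$ for the corresponding fields. Fix $M>0$, and let $\mathcal G_n$ be the event on which \eqref{good} holds. By Proposition \ref{linest},
\[\Prob(\mathcal G_n^c)\le CM^{-4}+C|\log\e_n|^{-1/4}.\]

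Let $\mathcal F\subset\X$ be closed. Denote by $\mathcal A_l$ the closure in $\X$ of the set
\[\{y_n(\omega):\ n\geq l,\ \omega\in\mathcal G_n,\ u_n(\omega)\in\mathcal F\}.\]
Proposition \ref{clt} and the portmanteau theorem give, for every $l$,
\[\limsup_{n\to\infty}\Prob(u_n\in\mathcal F)\le\Prob(\bar y_\delta\in\mathcal A_l)+CM^{-4}.\]
The sets $\mathcal A_l$ decrease. By Proposition \ref{det}, every $y$ in their intersection satisfies $\mathcal S(y)\in\mathcal F$. Letting first $l\to\infty$ and then $M\to\infty$, we obtain
\[\limsup_{n\to\infty}\Prob(u_n\in\mathcal F)\le\Prob(\mathcal S(\bar y_\delta)\in\mathcal F).\]
Since $\mathcal F$ is an arbitrary closed set, this is the asserted convergence.
\end{proof}

\begin{theorem}\label{white}
Let $\uin\in H\cap C^1$. There is a positive function $\delta_*(\e)$, tending to zero with $\e$, with the following property. If $\delta(\e)\to0$ and $\delta(\e)\geq\delta_*(\e)$, then $u^{\e,\delta(\e)}$ converges in law in $C([0,T];H^{-2})$ to the solution $\bar u_0$ of the Navier-Stokes equations driven by space-time white noise of intensity $\sigma$.
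\end{theorem}

\begin{proof}
We first show that $\bar u_\delta\to\bar u_0$ as $\delta\to0$, by the Gaussian computation of \cite{DPD}. Write $\langle k\rangle=(1+|k|^2)^{1/2}$. We have $\bar y_\delta=Q_\delta^{1/2}\bar y_0$, and the $k$-th Fourier coefficient of $\bar y_0(t)$ has variance at most $C\langle k\rangle^{-2}$.

Let $\alpha=1/16$. By Wick's formula and \eqref{qb}, the $k$-th coefficient of $\bar{\mathcal Y}_\delta(t)-\bar{\mathcal Y}_0(t)$ has variance at most
\[C\sum_{l+l'=k}\frac{\big(1-\sqrt{q(\delta|l|)\,q(\delta|l'|)}\big)^2}{\langle l\rangle^2\langle l'\rangle^2}
\le C\delta^\alpha\sum_{l+l'=k}\frac{\langle l\rangle^\alpha+\langle l'\rangle^\alpha}{\langle l\rangle^2\langle l'\rangle^2}
\le C\delta^\alpha\langle k\rangle^{-2+2\alpha}.\]
The same bound holds for the coefficients of $\bar y_\delta(t)-\bar y_0(t)$. These random fields are homogeneous in space, so their $j$-th Littlewood-Paley blocks have pointwise variance at most $C\delta^\alpha2^{2\alpha j}$. Gaussian hypercontractivity and the Besov embedding then give
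\[(\bar y_\delta,\bar{\mathcal Y}_\delta)\to(\bar y_0,\bar{\mathcal Y}_0)\quad\text{in }L^8(0,T;\mathcal C^{-1/8}),\text{ in probability.}\]
Also $\bar y_\delta\to\bar y_0$ in $C([0,T];H^{-2})$, because the operators $Q_\delta^{1/2}$ are contractions which converge strongly to the identity.

For $\delta>0$, the matrix $\E[\bar y_\delta\otimes\bar y_\delta]$ does not depend on $x$, so its divergence vanishes. The solution of \eqref{dpd} with data $(\bar y_\delta,\bar{\mathcal Y}_\delta)$ therefore solves \eqref{veq}. While it exists it is bounded, so the tensor in \eqref{veq} is in $L^2_{t,x}$ and the solution lies in the class of Theorem \ref{wp}. It thus coincides with $\bar u_\delta-\bar y_\delta$. Theorem \ref{glob} and the continuous dependence for \eqref{dpd} now imply that $\bar u_\delta\to\bar u_0$ in $C([0,T];H^{-2})$, in probability.

Let $d(\cdot,\cdot)$ be the Prokhorov distance between laws on $C([0,T];H^{-2})$. We claim that, for each $l\geq1$,
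\[\lim_{\e\to0}\ \sup_{1/l\le\delta\le1}d(u^{\e,\delta},\bar u_\delta)=0 .\]
Otherwise there are $\e_n\to0$ and $\delta_n\to\delta\geq1/l$ along which this distance is bounded below by a positive constant. By Theorem \ref{main}, we may choose $\e_n'\to0$ with $d(u^{\e_n',\delta_n},\bar u_{\delta_n})\to0$. By the same theorem, both $u^{\e_n,\delta_n}$ and $u^{\e_n',\delta_n}$ converge in law to $\bar u_\delta$. This is a contradiction.

Choose $\bar\e_l$ decreasing strictly to zero so that the supremum above is at most $1/l$ for $\e\le\bar\e_l$. Set $\delta_*(\e)=1/l$ for $\bar\e_{l+1}<\e\le\bar\e_l$. The result follows from the triangle inequality.
\end{proof}

\section{Conclusions}

The scale $|\log\e|^2$ has a simple interpretation. Each step gives the fluid an impulse of order $1/|\log\e|$, spread along a segment, so about $|\log\e|^2$ independent steps are needed to produce a fluctuation of order one. The mean impulse of a step is a gradient, and the pressure absorbs it. The Reynolds number of the disk, of order $\e|\log\e|^2$, tends to zero, so the noise does not come from vortex shedding. It comes from the slow decay of the planar Stokes drag.

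Several questions remain. The function $\delta_*$ in Theorem \ref{white} is obtained by a diagonal argument, and we have no rate for it. A rate would require estimates for the renormalized square of the non-Gaussian field $y^\e$. It would also be natural to prescribe a random force on the disk, rather than its path, and we expect a similar limit in that case. In a bounded container, one would need a walk which avoids the wall and a substitute for Lemma \ref{kernel}.

Finally, our obstacle is moved at random from outside. Whether additive noise can be derived for obstacles at rest in a deterministic stream is a different problem, which our method does not address.

\end{document}
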